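\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{constr}[prop]{Construction}

\numberwithin{prop}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Stab}{Stab}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZC}{\mathbb{Z}_{\hat{\mathcal{C}}}}
\newcommand{\normal}{\triangleleft}

\title[Relatively projective groups and free products]
{Relatively projective groups and subgroups of free profinite products}
\author{Claude}
\date{Autonomous unpublished manuscript}

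\begin{document}

\maketitle

\section{Introduction}

A closed subgroup of a free profinite product
need not have a Kurosh decomposition.
Haran \cite{H} found a substitute,
modelled on the relation between projective and free profinite groups.
He defined projectivity relative to a family of subgroups
and proved that a subgroup $G$ of $H=\coprod_{x\in X}H_x$
is projective relative to the intersections $G\cap H_x^h$.
He also asked whether, conversely,
a group that is projective relative to a family $\G$
embeds into a free product of copies of members of $\G$
(\cite[Problem 5.6(a)]{H}; see the account in \cite[Section 1]{Z24}).

This is so if $G$ is second countable (\cite[Theorem 8.5]{H}).
It is also so if $\G$ is indexed by a profinite $G$-space
with a closed set of orbit representatives
(\cite[Theorem 9.5]{H}, \cite[Proposition 2.5]{Z22}).
For pro-$p$ groups, Haran and Zalesskii \cite{HZ} removed these restrictions.
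They assume that $\G$ is a family of point stabilizers,
and they embed $G$ into $L\amalg F$,
where $F$ is a free pro-$p$ group and $L$ is a copy of $G$
or, more generally, the target of a homomorphism
that is injective on the stabilizers.
Their proof depends on the structure theory of virtually free pro-$p$ groups.
The same question for profinite groups is
Problem~2 of \cite[Section 4]{Z22}.
The profinite and the prosoluble cases are recorded as open in \cite{Z24},
and the recent paper \cite{LZ} works with the version
that requires orbit representatives.

In this paper we prove the embedding theorem for profinite groups,
and in fact for pro-$\C$ groups,
with the exact condition on the size of the second factor.
We then show that the two ways in which the theorem differs
from Haran's question are both unavoidable:
that question has a negative answer, even for pro-$p$ groups.

Fix a class $\C$ of finite groups that contains a nontrivial group
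and is closed under subgroups, quotients, and extensions.
Free groups and free products are pro-$\C$, unless we say otherwise,
and $\ZC$ is the free pro-$\C$ group of rank $1$.
We write $w(G)$ for the weight of a profinite group or space $G$,
with the convention that $w(G)=\aleph_0$ if $G$ is finite.

Let a pro-$\C$ group $G$ act continuously on a nonempty profinite space $T$,
and let $G_t$ be the stabilizer of $t\in T$.
Our hypotheses are:
\begin{itemize}
\item[(a)]
$G_t\cap G_{t'}=1$ for all distinct $t,t'\in T$;
\item[(b)]
$G$ is $\C$-projective relative to $\{G_t\mid t\in T\}$
(Definition \ref{relative}).
\end{itemize}
These are the hypotheses of \cite{HZ},
in the form in which they are used there (\cite[Proposition 5.7]{HZ}).
Together they say that $(G,T)$ is a $\C$-projective pile
(Proposition \ref{pile vs group}).

\begin{thm}\label{main}
Assume (a) and (b), and let $L$ be a copy of $G$.
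Then there is an embedding $\zeta\colon G\to H=L\amalg\ZC$ such that
\begin{equation}\label{traces}
\{\zeta(G)\cap L^\sigma\mid\sigma\in H\}\smallsetminus\{1\}
=\{\zeta(G_t)\mid t\in T\}\smallsetminus\{1\}.
\end{equation}
\end{thm}

This solves Problem~2 of \cite{Z22}.
Both factors can be prescribed:

\begin{thm}\label{general}
Assume (a) and (b).
Let $\rho\colon G\to L$ be a homomorphism into a nontrivial pro-$\C$ group,
injective on every $G_t$.
Let $M$ be an infinite pro-$\C$ group, put $H=L\amalg M$,
and let $\pi\colon H\to L$ be the retraction that kills $M$.
If $w(G)\le w(H)$, then there is an embedding $\zeta\colon G\to H$ such that
$\pi\circ\zeta=\rho$, equation \eqref{traces} holds,
and $\zeta(G)\cap M^\sigma=1$ for all $\sigma\in H$.

If also $w(T)\le w(H)$, then $\zeta$ can be chosen so that
there is a continuous $\zeta$-equivariant injection $T\to L\backslash H$.
\end{thm}

The inequality $w(G)\le w(H)$ is clearly necessary.
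So is the existence of $\rho$,
since \eqref{traces} makes $\pi\circ\zeta$ injective on every $G_t$.
It turns out that $L$ can always be built from the stabilizers alone:

\begin{thm}\label{small factor}
Assume (a) and (b), and assume that some $G_t$ is nontrivial.
Then there is an embedding $\zeta\colon G\to H=L\amalg\ZC$
that satisfies \eqref{traces},
in which $L$ is a direct product of finite quotients of the groups $G_t$.
\end{thm}

For instance, if all the $G_t$ are pro-$p$, or abelian, or of exponent $n$,
then so is $L$.
Next, we obtain the pro-$\C$ form of the characterization
\cite[Theorem 1.4]{HZ}.

\begin{thm}\label{characterization}
Let $\G$ be a set of nontrivial subgroups of a pro-$\C$ group $G$.
The following conditions are equivalent:
\begin{enumerate}
\item[(i)]
$\G$ is the set of nontrivial stabilizers
of an action of $G$ that satisfies (a) and (b);
\item[(ii)]
$G$ is a subgroup of a free pro-$\C$ product $H=\coprod_{x\in X}H_x$,
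and $\G$ is the set of nontrivial intersections $G\cap H_x^h$;
\item[(iii)]
$G$ acts on a $\C$-simply connected profinite graph
with trivial edge stabilizers,
and $\G$ is the set of nontrivial vertex stabilizers;
\item[(iv)]
$\G$ is the set of nontrivial stabilizers of a pile $(G,T)$
that is an inverse limit of basic piles (Definition \ref{piles}).
\end{enumerate}
\end{thm}

If $\C$ consists of soluble groups,
then the $\C$-simply connected graphs are the pro-$\C$ trees
(\cite[Section 3.10]{R}).
Thus (i)~$\Rightarrow$~(iii) gives the implication left open
in Problem~5 of \cite{Z22}.
Another consequence answers a question of Ersoy and Herfort
(see \cite[Question 1.2]{Z24}),
which Zalesskii \cite{Z24} settled for second countable subgroups.

\begin{cor}\label{prosoluble}
Let $A$ and $B$ be prosoluble groups.
Every prosoluble subgroup of the free profinite product of $A$ and $B$
embeds into the free prosoluble product of $A$ and $B$.
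\end{cor}

Two differences remain between Theorem \ref{small factor} and Haran's question.
The factor $L$ is not one of the groups $G_t$,
and the family is assumed to come from an action that satisfies (a).
Neither can be removed.

\begin{thm}\label{counter}
Let $p$ be a prime such that $\Z/p\Z\in\C$.
\begin{enumerate}
\item[(i)]
There are a pro-$\C$ group $G$ of weight $\aleph_1$
and an action of $G$ that satisfies (a) and (b),
with all stabilizers of order $p$,
such that $G$ embeds into no free product
each of whose factors is either torsion-free or of order $p$.
\item[(ii)]
There is a pro-$\C$ group $G$ of weight $\aleph_1$,
generated by elements of order $p$
and $\C$-projective relative to the continuous family
of all its subgroups of order at most $p$,
such that every embedding of $G$ into a free product
maps $G$ into a conjugate of one factor.
\end{enumerate}
In both parts the free product may be pro-$\C$ or profinite.
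\end{thm}

By \cite[Theorem 8.5]{H}, the weight $\aleph_1$ is the least possible.

We outline the proof of Theorem \ref{general}.
When orbit representatives exist,
the earlier proofs map a free product onto $G$ and split this map.
We first embed $G$ into a semidirect product $L\ltimes K$
that acts transitively on $K$,
in such a way that no new stabilizers appear.
The group $K$ is a direct product of coinduced groups,
one for each finite quotient of $G$.
Since there is now a single orbit,
there is no difficulty with representatives,
and the embedding lifts to a free product.
Piles, and their approximation by basic piles, are taken from \cite{HZ}.

Throughout, subgroups are closed, homomorphisms are continuous,
and groups act continuously on the right.

\section{Free products}

A family $\{H_x\mid x\in X\}$ of subgroups of a profinite group $H$,
indexed by a profinite space $X$, is \textbf{continuous}
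if $\{x\mid H_x\le U\}$ is open for every open subgroup $U$ of $H$.
Then $\{(h,x)\mid h\in H_x\}$ is closed in $H\times X$,
and $\bigcup_x H_x$ is closed in $H$.
The point stabilizers of an action on a profinite space
form a continuous family (\cite[Lemmas 5.2.1 and 5.2.2]{R}).

The \textbf{standard space} of a continuous family is
$$
Y=\{(x,H_xh)\mid x\in X,\ h\in H\},
$$
with the quotient topology from $X\times H$.
It is a profinite $H$-space,
and the stabilizer of $(x,H_xh)$ is $H_x^h$
(\cite[Proposition 5.2.3]{R}, \cite[Construction 4.3]{HZ}).
We shall use the following known facts.

\begin{prop}\label{facts}
Let $H=\coprod_{x\in X}H_x$ be a free pro-$\C$ product
and let $Y$ be the standard space of the family of its factors.
\begin{itemize}
\item[(a)]
The stabilizers of distinct points of $Y$ intersect trivially
(\cite[Corollary 7.1.5]{R}; \cite[Theorem 9.1.12]{RZ} for finite $X$).
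\item[(b)]
Every finite subgroup of $H$ fixes a point of $Y$
(\cite[Corollary 7.1.3]{R}).
\item[(c)]
$H$ acts on a $\C$-simply connected profinite graph
with trivial edge stabilizers,
whose nontrivial vertex stabilizers are the nontrivial groups $H_x^h$
(\cite[Section 6.3, Theorem 6.3.5]{R}).
\item[(d)]
If $|X|=n$ is finite and $U$ is an open subgroup of $H$,
then $U$ is the free product of the $U$-stabilizers
of suitable representatives of the $U$-orbits in $Y$
and a free group of rank $1+(n-1)[H:U]-|Y/U|$
(\cite[Theorem 9.1.9]{RZ}).
\item[(e)]
Let $H=A\amalg B$.
Subgroups $A'\le A$ and $B'\le B$ generate their free product.
If $A$ and $B$ are infinite,
then the kernel of $H\to A\times B$ is a free pro-$\C$ group of rank $w(H)$
(\cite[Corollary 9.1.7, Theorem 9.1.6, Proposition 3.5.12]{RZ}).
\end{itemize}
\end{prop}

Recall also that free pro-$\C$ groups are torsion-free.
The next lemma reduces Theorem \ref{general}
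to the case in which $M$ is free of large rank.

\begin{lem}\label{large free factor}
Let $L\ne1$ and $M$ be pro-$\C$ groups, with $M$ infinite.
Put $H=L\amalg M$ and let $\pi\colon H\to L$ be the retraction that kills $M$.
Then there is a free pro-$\C$ group $F\le\Ker\pi$ of rank $w(H)$
such that $H'=\langle L,F\rangle$ is the free product $L\amalg F$, and
\begin{itemize}
\item[(a)]
$H'\cap M^\sigma=1$ for all $\sigma\in H$;
\item[(b)]
$H'\cap L^\sigma=1$ for all $\sigma\in H\smallsetminus H'$.
\end{itemize}
\end{lem}

\begin{proof}
Choose an open $M_0\normal M$ of index $q\ge3$
and let $H_0$ be the kernel of the map $H\to M/M_0$ that kills $L$.
The group $H_0$ has $q$ orbits on $L\backslash H$
and one orbit on $M\backslash H$.
By Proposition \ref{facts}(d),
after a conjugation by an element of $H_0$,
$$
H_0=L\amalg L_1\amalg M_1,
\qquad
L_1=L^{h_2}\amalg\dots\amalg L^{h_q},
$$
where $1,h_2,\dots,h_q$ is a transversal of $H_0$ in $H$
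and $M_1$ is a conjugate of $M_0$.
The groups $L_1$ and $M_1$ are infinite,
and $w(L_1\amalg M_1)=w(H)$.
Let $F$ be the kernel of $L_1\amalg M_1\to L_1\times M_1$.
By Proposition \ref{facts}(e),
$F$ is free of rank $w(H)$ and $H'=L\amalg F$.
As $F$ lies in the normal closure of $M_1$, we have $\pi(F)=1$.

The map $H_0\to L_1\times M_1$ that kills $L$ also kills $H'$,
and it is injective on the $H_0$-conjugates of $M_1,L^{h_2},\dots,L^{h_q}$.
These conjugates include every $H_0\cap M^\sigma$,
and every $L^\sigma$ with $\sigma\notin H_0$.
This proves (a), and it proves (b) for $\sigma\notin H_0$.

Now let $\sigma\in H_0$ and $1\ne l\in L$ satisfy $l^\sigma\in H'$.
Take an open $U\normal L$ with $l\notin U$,
put $\bar L=L/U$,
and denote images in $\bar L\amalg L_1\amalg M_1$ by bars.
Then $\bar l^{\bar\sigma}$ is a nontrivial element of finite order
of $\bar H'=\bar L\amalg F$.
By Proposition \ref{facts}(b) it lies in $\bar L^h$ for some $h\in\bar H'$.
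By Proposition \ref{facts}(a), $\bar\sigma\in\bar Lh\subseteq\bar H'$.
This holds for all small $U$, and $H_0$ is the inverse limit of
the groups $\bar L\amalg L_1\amalg M_1$.
Hence $\sigma\in H'$.
\end{proof}

\section{Projective piles}

The results of this section are essentially those of \cite[Section 5]{HZ},
where $\C$ is the class of all finite groups.
We include short proofs for arbitrary $\C$.

\begin{defi}\label{relative}
Let $\G$ be a continuous family of subgroups of a pro-$\C$ group $G$,
closed under conjugation.
We say that $G$ is \textbf{$\C$-projective relative to $\G$}
if the following holds (cf.\ \cite[Definition 4.1]{H}).
Let $\alpha\colon B\to A$ be an epimorphism of groups in $\C$,
let $\varphi\colon G\to A$ be a homomorphism,
and let $\B$ be a family of subgroups of $B$, closed under conjugation.
Suppose that for each $\Gamma\in\G$ the restriction $\varphi|_\Gamma$
lifts to a homomorphism from $\Gamma$ into a member of $\B$.
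Then $\varphi$ lifts to a homomorphism $G\to B$
that maps each $\Gamma\in\G$ into a member of $\B$.
\end{defi}

\begin{defi}\label{piles}
A \textbf{pile} $(G,T)$ is a pro-$\C$ group $G$
together with a nonempty profinite $G$-space $T$.
A \textbf{morphism} $\alpha\colon(B,Y)\to(A,X)$
is a homomorphism $B\to A$
together with a continuous equivariant map $Y\to X$.
It is a \textbf{rigid epimorphism} if $\alpha(B)=A$,
the kernel $R$ of $B\to A$ acts freely on $Y$,
and $\alpha$ induces a homeomorphism $Y/R\to X$
(cf.\ \cite[Remark 4.2]{HZ}).
In this case $\alpha$ maps $B_y$ isomorphically onto $A_{\alpha(y)}$,
for every $y\in Y$.

An \textbf{embedding problem} for $(G,T)$ is a pair
\begin{equation}\label{EP}
\big(\varphi\colon(G,T)\to(A,X),\ \alpha\colon(B,Y)\to(A,X)\big)
\end{equation}
of morphisms in which $\alpha$ is a rigid epimorphism.
It is \textbf{finite} if $B$ and $Y$ are finite.
A \textbf{solution} is a morphism $\gamma\colon(G,T)\to(B,Y)$
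with $\alpha\circ\gamma=\varphi$.
The pile $(G,T)$ is \textbf{$\C$-projective}
if all its finite embedding problems have solutions.

A pile $(B,Y)$ is \textbf{basic} if
$B=A_1\amalg\dots\amalg A_n\amalg P$,
where the $A_i$ are finite and $P$ is free of finite rank,
and $Y=\bigsqcup_i A_i\backslash B$.
\end{defi}

A basic pile is $\C$-projective.
Indeed, in an embedding problem,
lift the image of each coset $A_i$ to some point,
lift $A_i$ into the stabilizer of that point,
and lift a basis of $P$ arbitrarily.

Every finite pile $(A,X)$ is the image of a basic pile
under a rigid epimorphism, which we call a \textbf{basic cover}.
For this, take for the $A_i$ the stabilizers
of representatives of the $A$-orbits in $X$,
and for $P$ a free group of finite rank mapping onto $A$.

\begin{lem}\label{slices}
Let $(G,T)$ be a pile,
let $\alpha\colon Y\to X$ be an equivariant map of finite $G$-spaces,
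and let $\varphi\colon T\to X$ be continuous and equivariant.
Suppose that every $G_t$ fixes some $y_t\in Y$ with $\alpha(y_t)=\varphi(t)$.
Then $\varphi$ lifts to a continuous equivariant map $T\to Y$.
\end{lem}

\begin{proof}
The group $G_{y_t}$ is open and contains $G_t$.
By \cite[Lemma 2.3]{HZ} and compactness,
$t$ has a clopen neighborhood $U$ on which $\varphi$ is constant,
such that $U^g\cap U=\emptyset$ for all $g\notin G_{y_t}$.
The rule $u^g\mapsto y_t^g$, for $u\in U$ and $g\in G$,
defines a continuous equivariant lift of $\varphi$
on the invariant clopen set $U^G$.
Cover $T$ by finitely many such sets,
and remove from each of them the union of the preceding ones.
\end{proof}

\begin{prop}\label{all EP}
If $(G,T)$ is $\C$-projective,
then every embedding problem \eqref{EP} for $(G,T)$ has a solution.
\end{prop}

\begin{proof}
Let $R=\Ker\alpha$, and assume first that $R$ is finite.
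The space $Y$ is an inverse limit of finite $B$-spaces,
so it has a finite quotient $\bar Y$ on which $R$ acts freely.
Choose an open $V\normal B$ that acts trivially on $\bar Y$
and satisfies $V\cap R=1$.
Then $(B/V,\bar Y)\to(B/VR,\bar Y/R)$
is a rigid epimorphism of finite piles, and the natural maps
$$
B\to B/V\times_{B/VR}A,
\qquad
Y\to\bar Y\times_{\bar Y/R}X
$$
are bijective.
By hypothesis, the morphism $(G,T)\to(B/VR,\bar Y/R)$ induced by $\varphi$
lifts to $(B/V,\bar Y)$.
This lift and $\varphi$ together define a solution.

In general, consider the pairs $(R',\gamma)$
in which $R'\le R$ is normal in $B$
and $\gamma\colon(G,T)\to(B/R',Y/R')$ lifts $\varphi$.
Order them by inclusion and lifting.
Inverse limits provide lower bounds of chains,
so there is a minimal pair $(R',\gamma)$.
If $R'\ne1$, choose an open $V\normal B$ with $R''=R'\cap V\ne R'$.
Then $(B/R'',Y/R'')\to(B/R',Y/R')$ is a rigid epimorphism with finite kernel.
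By the first paragraph $\gamma$ lifts, a contradiction.
Hence $R'=1$.
\end{proof}

\begin{lem}\label{basic lift}
Let $(G,T)$ be $\C$-projective and let $N\normal G$ be open.
Then there are a basic pile $(B,Y)$,
with $B=A_1\amalg\dots\amalg A_n\amalg P$,
a morphism $\psi\colon(G,T)\to(B,Y)$,
and a homomorphism $\beta\colon B\to G/N$,
such that $\beta\circ\psi$ is the quotient map
and $\beta$ maps each $A_i$ isomorphically
onto a group of the form $G_tN/N$.
\end{lem}

\begin{proof}
Let $X$ be the disjoint union of the coset spaces $G_tN\backslash G$,
taken over the finitely many distinct subgroups $G_tN$.
Lemma \ref{slices}, applied to the map of $X$ onto a point,
gives a morphism $(G,T)\to(G/N,X)$.
By Proposition \ref{all EP} it lifts to a basic cover of $(G/N,X)$.
\end{proof}

\begin{prop}\label{pile vs group}
A pile $(G,T)$ is $\C$-projective if and only if
it satisfies conditions (a) and (b) of the Introduction.
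\end{prop}

\begin{proof}
Assume (a) and (b), and let \eqref{EP} be a finite embedding problem.
For an open $N\normal G$, consider the set of triples $(t,t',g)$ with
$\varphi(t)\ne\varphi(t')$ and
$g\in(G_tN\cap G_{t'}N)\smallsetminus\Ker\varphi$.
These sets are compact, they decrease with $N$,
and by (a) their intersection is empty.
So there is an open normal $N\le\Ker\varphi$ such that
\begin{equation}\label{apart}
G_tN\cap G_{t'}N\le\Ker\varphi
\quad\text{whenever }\varphi(t)\ne\varphi(t').
\end{equation}
Let $\B$ be the family of subgroups $B_y\times_A(G_tN/N)$
of $B\times_A(G/N)$, where $\alpha(y)=\varphi(t)$.
It is closed under conjugation,
and $B_y\times_A(G_tN/N)$ projects isomorphically onto $G_tN/N$.
By (b), the map $G\to G/N$ lifts to $B\times_A(G/N)$
so that every $G_t$ goes into a member of $\B$.
Let $\gamma\colon G\to B$ be the first coordinate of this lift.
Then $\alpha\circ\gamma=\varphi$ on $G$,
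and for each $t$ there are $t'$ and $y'$ with
$$
\alpha(y')=\varphi(t'),\qquad \gamma(G_t)\le B_{y'},\qquad G_t\le G_{t'}N.
$$
If $\varphi(t')\ne\varphi(t)$, then $G_t\le\Ker\varphi$ by \eqref{apart},
so $\gamma(G_t)\le B_{y'}\cap\Ker\alpha=1$.
In either case $\gamma(G_t)$ fixes a point of $Y$ above $\varphi(t)$.
By Lemma \ref{slices}, $\gamma$ extends to a solution.

Conversely, let $(G,T)$ be $\C$-projective, and let $t\ne t'$.
Choose a finite quotient $G$-space $X$ of $T$ that separates $t$ and $t'$,
and an open $N\normal G$ that acts trivially on $X$.
Lift $(G,T)\to(G/N,X)$ to a morphism $\psi$ into a basic cover.
Then $\psi(t)\ne\psi(t')$,
so $\psi(G_t\cap G_{t'})=1$ by Proposition \ref{facts}(a),
whence $G_t\cap G_{t'}\le N$.
As $N$ can be taken arbitrarily small, (a) follows.

To prove (b), let $\varphi$, $\alpha$, $\B$ be as in Definition \ref{relative}.
The given lift of $\varphi|_{G_t}$ extends to a lift of $\varphi|_{G_tN_t}$
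that is trivial on $N_t$, for some open normal $N_t\le\Ker\varphi$.
Finitely many of the open sets $\{s\mid G_s\le G_tN_t\}$ cover $T$;
let $N$ be the intersection of the corresponding groups $N_t$.
Then the map $G_sN/N\to A$ lifts into a member of $\B$, for every $s\in T$.
Take $\psi$ and $\beta$ as in Lemma \ref{basic lift}.
The map $A_1\amalg\dots\amalg A_n\amalg P\to G/N\to A$ lifts through $\alpha$,
factor by factor, so that each $A_i$ goes into a member of $\B$.
Composing with $\psi$ we get the required lift of $\varphi$.
\end{proof}

\section{Semidirect products}

In this section $(G,T)$ is a $\C$-projective pile
and $\rho\colon G\to L$ is a homomorphism of pro-$\C$ groups,
injective on every $G_t$.

Let $L$ act on a pro-$\C$ group $K$ by automorphisms.
Then $L\ltimes K$ acts on the space $K$ by $k\cdot(lk')=k^lk'$,
and this identifies $K$ with the coset space $L\backslash(L\ltimes K)$.
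A \textbf{$\rho$-morphism} is a morphism of piles
$$
(G,T)\to(L\ltimes K,K)
$$
whose composition with $L\ltimes K\to L$ is $\rho$.
It amounts to a pair of continuous maps
$c\colon G\to K$ and $\tau\colon T\to K$ such that
\begin{equation}\label{cocycle}
c(gh)=c(g)^{\rho(h)}c(h),
\qquad
\tau(t^g)=\tau(t)^{\rho(g)}c(g).
\end{equation}
It makes $K$ a $G$-space, with $k\cdot g=k^{\rho(g)}c(g)$.
It is clear from \eqref{cocycle} that $\rho$-morphisms into groups $K_i$
combine to a $\rho$-morphism into $\prod_iK_i$.

The following lemma is the main step.
It uses the classical fact behind Shapiro's lemma,
that a cocycle with values in a coinduced group is a coboundary.

\begin{lem}\label{one quotient}
Let $N_0\normal G$ be open.
There is a $\rho$-morphism $(G,T)\to(L\ltimes K,K)$,
with $K$ second countable,
such that
\begin{itemize}
\item[(a)]
the kernel of $G\to L\ltimes K$ is contained in $N_0$;
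\item[(b)]
for every $k\in K$ there is $t\in T$ with $\Stab_G(k)\le G_tN_0$.
\end{itemize}
\end{lem}

\begin{proof}
The set $(\bigcup_tG_t)\smallsetminus N_0$ is compact,
and its image under $\rho$ does not contain $1$.
So there is an open $U\normal L$ such that
$G_t\cap\rho^{-1}(U)\le N_0$ for all $t$.
Put $N=N_0\cap\rho^{-1}(U)$ and $\bar L=L/U$.
The homomorphism $\bar\rho\colon G/N\to\bar L$ induced by $\rho$
is injective on every $G_tN/N$.

Take $\psi\colon(G,T)\to(B,Y)$ and $\beta\colon B\to G/N$
as in Lemma \ref{basic lift},
and put $\delta=\bar\rho\circ\beta\colon B\to\bar L$.
Then $\delta$ is injective on each of the factors $A_i$.
Let $K$ be the group of all functions $\bar L\to B$.
It is a finite power of $B$, hence a second countable pro-$\C$ group.
Let $\bar L$, and through it $L$, act on $K$ by $k^l(u)=k(ul^{-1})$.
Identify $B$ with the subgroup of constant functions.
As $\bar L$ centralizes this subgroup,
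$b\mapsto\delta(b)b$ is a homomorphism $B\to\bar L\ltimes K$.
In the resulting action of $B$ on $K$,
an element $b$ fixes $k$ if and only if
\begin{equation}\label{fixed}
k(u\delta(b))=k(u)b\quad\text{for all }u\in\bar L.
\end{equation}

Fix $i$ and choose representatives $u_j$
of the left cosets of $\delta(A_i)$ in $\bar L$.
Since $\delta$ is injective on $A_i$,
we may define $k_i\in K$ by $k_i(u_j\delta(a))=a$ for $a\in A_i$.
By \eqref{fixed}, $A_i$ fixes $k_i$.
Hence $A_ib\mapsto k_i\cdot b$ is a continuous $B$-equivariant map $Y\to K$.
Let $\tau\colon T\to K$ be its composition with $\psi$,
and let $c(g)$ be the constant function $\psi(g)$.
As $\delta(\psi(g))=\rho(g)U$, equations \eqref{cocycle} hold,
and $G$ acts on $K$ through $\psi$.

If $c(g)=1$, then $\psi(g)=1$, so $g\in N$. This gives (a).

Let $k\in K$.
If $b\in\Stab_B(k)$ and $\delta(b)=1$, then $b=1$ by \eqref{fixed}.
Thus $\Stab_B(k)$ embeds into $\bar L$ and is finite.
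By Proposition \ref{facts}(b) it lies in a conjugate of some $A_i$.
Therefore
$$
\Stab_G(k)N/N=\beta(\psi(\Stab_G(k)))\le\beta(\Stab_B(k))\le G_tN/N
$$
for some $t\in T$. This gives (b).
\end{proof}

\begin{prop}\label{affine}
Let $\kappa\ge w(G)$ be a cardinal.
There is a $\rho$-morphism $(G,T)\to(L\ltimes K,K)$, with $w(K)\le\kappa$,
such that
\begin{itemize}
\item[(a)]
$G\to L\ltimes K$ is injective;
\item[(b)]
for every $k\in K$ there is $t\in T$ with $\Stab_G(k)\le G_t$;
\item[(c)]
if $w(T)\le\kappa$, then points of $T$ with the same image in $K$
lie in the same $G$-orbit.
\end{itemize}
\end{prop}

\begin{proof}
For every open $N\normal G$ take the $\rho$-morphism of
Lemma \ref{one quotient}, with group $K_N$.
Let $K_0=(\Z/p\Z)^\kappa$, where $\Z/p\Z\in\C$,
with the trivial action of $L$.
Any continuous map $T/G\to K_0$, together with $c=1$,
is a $\rho$-morphism.
Choose such a map, injective if $w(T)\le\kappa$.
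Combine all these into one $\rho$-morphism,
with $K=K_0\times\prod_NK_N$.
Then $w(K)\le\kappa$, and (a) and (c) are clear.

Let $k\in K$.
The sets $\{t\in T\mid\Stab_G(k)\le G_tN\}$ are closed and decrease with $N$.
They are nonempty by Lemma \ref{one quotient}(b).
A point $t$ in their intersection satisfies $\Stab_G(k)\le G_t$.
\end{proof}

\section{Embeddings of relatively projective groups}

\begin{proof}[Proof of Theorem \ref{general}]
By Proposition \ref{pile vs group}, $(G,T)$ is $\C$-projective.
Put $\kappa=w(H)$.
Let $H'=L\amalg F\le H$ be as in Lemma \ref{large free factor},
and let
$$
\varphi\colon(G,T)\to(L\ltimes K,K)
$$
be as in Proposition \ref{affine}.
As $F$ is free of rank $\kappa\ge w(K)$, there is an epimorphism $F\to K$.
With the identity of $L$ it defines an epimorphism
$\alpha\colon H'\to L\ltimes K$.
Put $Y=L\backslash H'$.
Since $\alpha$ is injective on $L$, the induced morphism
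$$
\alpha\colon(H',Y)\to\big(L\ltimes K,\,L\backslash(L\ltimes K)\big)
=(L\ltimes K,K)
$$
is a rigid epimorphism.
By Proposition \ref{all EP} there is a morphism
$\zeta\colon(G,T)\to(H',Y)$ with $\alpha\circ\zeta=\varphi$.

The homomorphism $\zeta$ is injective, because $\varphi$ is.
The composition of $\alpha$ with $L\ltimes K\to L$
is the identity on $L$ and kills $F$,
so it is the restriction of $\pi$.
Hence $\pi\circ\zeta=\rho$.
By Lemma \ref{large free factor},
$\zeta(G)$ has trivial intersection with every $M^\sigma$,
and with every $L^\sigma$ for which $\sigma\notin H'$.
So to prove \eqref{traces} we have to show that
the nontrivial $G$-stabilizers of points of $Y$
are exactly the nontrivial groups $G_t$.

Let $y\in Y$ satisfy $\Stab_G(y)\ne1$.
By Proposition \ref{affine}(b) there is $s\in T$ such that
$$
\Stab_G(y)\le\Stab_G(\alpha(y))\le G_s\le\Stab_G(\zeta(s)).
$$
Thus $y$ and $\zeta(s)$ are fixed by a common nontrivial element of $H'$.
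By Proposition \ref{facts}(a),
\begin{equation}\label{located}
y=\zeta(s)\quad\text{and hence}\quad\Stab_G(y)=G_s.
\end{equation}
Conversely, let $G_t\ne1$ and apply \eqref{located} to $y=\zeta(t)$.
Then $G_t\le\Stab_G(y)=G_s$,
so $s=t$ by condition (a), and $\Stab_G(y)=G_t$.
This proves \eqref{traces}.

Finally, let $w(T)\le\kappa$ and suppose that $\zeta(t)=\zeta(t')=y$.
By Proposition \ref{affine}(c), $t'=t^g$ for some $g\in G$,
and then $g$ fixes $y$.
If $g\ne1$, take $s$ as in \eqref{located}.
By Proposition \ref{affine}(c) again, $s$ lies in the orbit of $t$,
so $G_t\ne1$.
As above, $s=t$, so $g\in G_t$.
In either case $t'=t$.
Hence $T\to Y\subseteq L\backslash H$ is injective.
\end{proof}

Theorem \ref{main} is obvious if $G=1$.
Otherwise it is the case of Theorem \ref{general}
in which $\rho$ is an isomorphism and $M=\ZC$.

\begin{rem}
In Theorem \ref{general}, $\zeta(G_t)$ is conjugate to $\rho(G_t)$.
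Indeed, $\zeta(G_t)\le L^\sigma$ for some $\sigma\in\Ker\pi$,
and then $\zeta(g)=\rho(g)^\sigma$ for all $g\in G_t$.
So if $L$ is itself a free product
and every $\rho(G_t)$ is conjugate into one of its factors,
then so is every $\zeta(G_t)$.
This is the pro-$\C$ form of \cite[Theorem 1.3]{HZ},
under hypotheses (a) and (b).
\end{rem}

\begin{proof}[Proof of Theorem \ref{small factor}]
For an open $N\normal G$,
let $\rho_N$ be the composition of the map $\psi$ of Lemma \ref{basic lift}
with the projection
$$
A_1\amalg\dots\amalg A_n\amalg P\to L_N:=A_1\times\dots\times A_n.
$$
Each $A_i$ is a finite quotient of a stabilizer.
The projection is injective on the conjugates of the $A_i$,
and $\psi(G_t)$ lies in one of them.
Hence $G_t\cap\Ker\rho_N\le\Ker\psi\le N$.
It follows that $(\rho_N)_N\colon G\to L_0=\prod_NL_N$
is injective on every $G_t$; in particular, $L_0\ne1$.
Let $L$ be the direct product of $w(G)$ copies of $L_0$,
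map $L_0$ into $L$ diagonally,
and apply Theorem \ref{general} with $M=\ZC$.
\end{proof}

A connected profinite graph $\Lambda$ is \textbf{$\C$-simply connected}
if it has no nontrivial connected Galois $\C$-covering
(\cite[Chapter 3]{R}).
In this case, if a group $R\in\C$ acts freely on a profinite graph $\Lambda'$
and $\Lambda'/R=\Lambda$,
then each connected component of $\Lambda'$
maps isomorphically onto $\Lambda$,
and $R$ permutes the components regularly.

\begin{lem}\label{graph}
Let a pro-$\C$ group $G$ act with trivial edge stabilizers
on a $\C$-simply connected profinite graph $\Lambda$, with vertex space $T$.
Then $(G,T)$ is $\C$-projective.
\end{lem}

\begin{proof}
Let \eqref{EP} be a finite embedding problem.
Put $\hat B=B\times_AG$ and identify $R=\Ker\alpha$
with the kernel of $\hat B\to G$.
Let $d_0,d_1\colon\Lambda\to T$ be the incidence maps and put
$$
\Lambda_0=\{m\in\Lambda\mid\varphi(d_0m)=\varphi(d_1m)\},
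\qquad
\Lambda_1=\Lambda\smallsetminus\Lambda_0.
$$
These sets are clopen and $G$-invariant, and $T\subseteq\Lambda_0$.
As $G$ acts freely on $\Lambda_1$,
there is a closed set $\Sigma$ of representatives of its orbits there
(\cite[Lemma 5.6.5]{RZ}).
Choose a map $\lambda\colon X\to Y$ with $\alpha\circ\lambda=\mathrm{id}_X$.
Define a profinite graph
$$
\Lambda'=\{(y,m)\in Y\times\Lambda_0\mid\alpha(y)=\varphi(d_0m)\}
\ \sqcup\ (\Sigma\times\hat B),
$$
with vertex space $Y\times_XT$ and incidence maps
$$
d_i(y,m)=(y,d_im),
\qquad
d_i(e,b)=\big(\lambda(\varphi(d_ie)),\,d_ie\big)^b .
$$
The group $\hat B$ acts on $\Lambda'$,
coordinatewise on the first part
and by right multiplication on the second.
The subgroup $R$ acts freely, and $\Lambda'/R=\Lambda$.

Let $\Lambda''$ be a connected component of $\Lambda'$.
Since $R$ permutes the components regularly,
$\Stab_{\hat B}(\Lambda'')$ is a complement to $R$.
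So it maps isomorphically onto $G$,
while $\Lambda''$ maps isomorphically onto $\Lambda$.
The inverses of these isomorphisms give a morphism
$(G,T)\to(\hat B,Y\times_XT)$.
Its composition with the projection to $(B,Y)$ solves \eqref{EP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{characterization}]
We may assume that $G\ne1$.

(i) $\Rightarrow$ (ii):
Apply Theorem \ref{general} with $L=G$ and $M=\ZC$.

(ii) $\Rightarrow$ (iii):
Restrict to $G$ the action of Proposition \ref{facts}(c).

(iii) $\Rightarrow$ (i):
Use Lemma \ref{graph} and Proposition \ref{pile vs group}.

(i) $\Rightarrow$ (iv):
By Theorem \ref{main} we may assume that $G\le H=L\amalg\ZC$
and that $\G$ is the set of nontrivial stabilizers of $(G,L\backslash H)$.
For an open $U\normal L$ put
$H_U=(L/U)\amalg\ZC$ and $Y_U=(L/U)\backslash H_U$.
If $W$ is an open subgroup of $H_U$,
then $(W,Y_U)$ is basic by Proposition \ref{facts}(d).
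Consider the pairs $(U,W)$ in which $W$ contains the image of $G$.
Write $(U',W')\ge(U,W)$ if $U'\le U$ and $W'$ maps into $W$.
This is a directed set, and
$(G,L\backslash H)=\varprojlim\,(W,Y_U)$.

(iv) $\Rightarrow$ (i):
Let $\varphi$ be a morphism from $(G,T)$ to a finite pile.
Its two components factor through some term of the inverse system
(\cite[Lemma 1.1.16]{RZ}),
and by compactness they form a morphism on some later term.
Basic piles are $\C$-projective, hence so is $(G,T)$.
Now apply Proposition \ref{pile vs group}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prosoluble}]
Let $\amalg^s$ denote the free prosoluble product and put $L=A\amalg^sB$.
If $A$ or $B$ is trivial, or if both have order $2$,
then $L$ is also their free profinite product.
So assume otherwise,
and let $G$ be a prosoluble subgroup of the free profinite product.

By Proposition \ref{facts}(c) and Lemma \ref{graph},
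for the class of all finite groups,
there is a projective pile $(G,T)$
whose stabilizers lie in conjugates of $A$ and $B$.
In particular, it is $\C$-projective for the class $\C$ of soluble groups.
The natural map $G\to L$ is injective on the stabilizers,
and $w(G)\le w(L)$.
By Theorem \ref{general}, $G$ embeds into $L\amalg^s\widehat\Z$.
By \cite[Lemma 3.8]{Z24},
$L$ has an open subgroup of the form
$A\amalg^sB^g\amalg^sU\amalg^sF$,
where $F$ is a nontrivial free prosoluble group.
Hence $L$ contains a copy of $L\amalg^s\widehat\Z$.
\end{proof}

\section{Counterexamples}

Fix a prime $p$ with $\Z/p\Z\in\C$.
Our examples are built from an uncountable power of a space with a fixed point.
Such powers are the usual source of actions
without continuous sections (cf.\ \cite[Example 5.6.9]{RZ}).

\begin{constr}\label{sharp}
Let $D$ be a pro-$\C$ group.
Let $D$ act on the profinite space $D\sqcup\{*\}$
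by right multiplication, fixing the isolated point $*$.
Put
$$
\Omega=(D\sqcup\{*\})^{\omega_1},
$$
denote its point $(*,*,\dots)$ also by $*$,
and put $S=\Omega\smallsetminus\{*\}$.
Then $S$ is dense in $\Omega$, and $D$ acts freely on $S$.

Let $E$ be the quotient of the free pro-$\C$ group
on the pointed space $(\Omega,*)$
by the normal closure of the elements $u^p$, for $u\in\Omega$.
The characteristic functions of compact open subsets of $S$
extend to homomorphisms $E\to\Z/p\Z$.
Hence $\Omega$ embeds into $E$, with $*=1$,
every $s\in S$ has order $p$,
and $\langle u\rangle\cap\langle u'\rangle=1$ for $u\ne u'$.
By its universal property, $E=\coprod_{u\in\Omega}\langle u\rangle$.
The action of $D$ on $\Omega$ extends to a continuous action on $E$
(cf.\ \cite[Exercise 5.6.2]{RZ}).
We put
$$
D^\sharp=D\ltimes E.
$$
This is a pro-$\C$ group of weight $\max(w(D),\aleph_1)$.
\end{constr}

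The first assertion of the next lemma is a case of classical results
on Stone--\v Cech compactifications of products (cf.\ \cite{Gl}).

\begin{lem}\label{extension}
Every continuous map $f$ from $S$ to a profinite space $Y$
extends continuously to $\Omega$.
If $Y$ is a $D$-space and $f$ is equivariant, then $D$ fixes $f(*)$.
\end{lem}

\begin{proof}
Since $S$ is dense, an extension is unique.
This gives the second assertion,
and it reduces the first one to finite $Y$.
For a finite $J\subseteq\omega_1$, let $W_J$ be the set of $s\in S$
all of whose coordinates in $J$ are $*$.
The sets $W_J\cup\{*\}$ are neighborhoods of $*$,
so it suffices to show that $f$ is constant on some $W_J$.

Suppose not.
Starting with $J_0=\emptyset$, choose inductively points $s_n\in W_{J_{n-1}}$,
with $f(s_n)\ne f(s_{n-1})$ if $n\ge2$,
and finite sets $J_n\supseteq J_{n-1}$,
such that every point that agrees with $s_n$ on $J_n$
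lies in $S$ and is mapped to $f(s_n)$.
Pick $i\in\omega_1\smallsetminus\bigcup_nJ_n$.
Let $v\in S$ have coordinate $1\in D$ at $i$ and $*$ elsewhere.
Let $v_n$ agree with $s_n$ on $J_n$ and with $v$ off $J_n$.
Then $v_n\to v$, because $v_n$ and $v$ agree on $J_{n-1}$.
But the sequence $f(v_n)=f(s_n)$ is not eventually constant.
This contradicts the continuity of $f$ at $v$.
\end{proof}

\begin{rem}\label{fixed point map}
Suppose that $D^\sharp$ acts on a profinite space $Y$
so that each $s\in S$ fixes exactly one point $f(s)$.
Then $f\colon S\to Y$ is $D$-equivariant.
It is continuous, because its graph is closed and $Y$ is compact.
By Lemma \ref{extension}, $D$ fixes a point of $Y$.
By Proposition \ref{facts}(a),(b),
this applies when $D^\sharp$ is a subgroup of a free product,
pro-$\C$ or profinite,
and $Y$ is the standard space of that product.
\end{rem}

In contrast, no finite quotient of $D^\sharp$
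distinguishes it from a free product:

\begin{lem}\label{approximation}
Let $\varphi\colon D^\sharp\to A$ be a homomorphism into a finite group.
There are groups $\langle c_1\rangle,\dots,\langle c_m\rangle$ of order $p$
and homomorphisms
$$
D^\sharp\xrightarrow{\ \theta\ }
D\amalg\langle c_1\rangle\amalg\dots\amalg\langle c_m\rangle
\xrightarrow{\ \iota\ }D^\sharp,
$$
both the identity on $D$, such that
$\theta(E)$ lies in the normal closure of $c_1,\dots,c_m$,
each $\iota(c_j)$ lies in $S$,
and $\varphi\circ\iota\circ\theta=\varphi$.
\end{lem}

\begin{proof}
The set $W=\{u\in\Omega\mid\varphi(u)\ne1\}$
is clopen, $D$-invariant, and contained in $S$.
So $D$ acts freely on the profinite space $W$,
and there is a closed $W_0\subseteq W$ such that
$W_0\times D\to W$ is a homeomorphism (\cite[Lemma 5.6.5]{RZ}).
Let $W_1,\dots,W_m$ be the nonempty fibres of $\varphi|_{W_0}$,
and choose $\iota(c_j)\in W_j$.
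Put $\theta(u^d)=c_j^d$ for $u\in W_j$ and $d\in D$,
and put $\theta(u)=1$ for $u\in\Omega\smallsetminus W$.
This map is continuous and $D$-equivariant, it kills $*$,
and its values have order dividing $p$.
So it extends to $E$, and then, by the identity of $D$, to $D^\sharp$.
The homomorphisms $\varphi\circ\iota\circ\theta$ and $\varphi$
agree on $D$ and on $\Omega$, hence everywhere.
\end{proof}

Let $\G$ be a nonempty continuous family of finite subgroups
of a pro-$\C$ group $G$, closed under conjugation.
Call $(G,\G)$ \textbf{approximable} if
for every homomorphism $\varphi$ from $G$ to a finite group
there are a free product $Q$ of finitely many finite groups $Q_j$
and homomorphisms $\theta\colon G\to Q$ and $\iota\colon Q\to G$
such that each $\iota(Q_j)$ lies in a member of $\G$
and $\varphi\circ\iota\circ\theta=\varphi$.

\begin{lem}\label{approximable}
If $(G,\G)$ is approximable, then $G$ is $\C$-projective relative to $\G$.
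\end{lem}

\begin{proof}
Let $\varphi$, $\alpha\colon B\to A$, and $\B$
be as in Definition \ref{relative},
and take $Q$, $\theta$, $\iota$ for $\varphi$.
The restriction of $\varphi\circ\iota$ to each $Q_j$
lifts into a member of $\B$.
These lifts define $\gamma\colon Q\to B$
with $\alpha\circ\gamma=\varphi\circ\iota$.
Then $\gamma\circ\theta$ lifts $\varphi$.
If $\Gamma\in\G$, then $\theta(\Gamma)$ is finite,
so it lies in a conjugate of some $Q_j$.
Hence $\gamma(\theta(\Gamma))$ lies in a member of $\B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
(i)
Let $D=\Z/p\Z$ and $G=D^\sharp=D\ltimes E$.
Let $T$ be the standard space of the free product
$E=\coprod_{u\in\Omega}\langle u\rangle$.
The group $G$ acts on $\Omega\times E$ by $(u,e)^{de'}=(u^d,e^de')$,
and this induces an action on the quotient $T$.
As $D$ acts freely on $S$,
the stabilizer of $(s,\langle s\rangle e)$ is $\langle s\rangle^e$
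for $s\in S$,
while the stabilizer of $(*,e)$ is $D^e$.
So all stabilizers have order $p$.

We check condition (a).
For two points of the first kind,
use Proposition \ref{facts}(a) in $E$.
For points of different kinds, use $D^e\cap E=1$.
It remains to see that $D\cap D^e=1$ for $1\ne e\in E$.
Apply Lemma \ref{approximation} to some $\varphi$ with $\varphi(e)\ne1$.
Then $\theta(e)$ is a nontrivial element of the normal closure of the $c_j$,
so $\theta(e)\notin D$.
Hence $D\cap D^{\theta(e)}=1$.
As $\theta$ is the identity on $D$, we get $D\cap D^e=1$.
Condition (b) follows from Lemmas \ref{approximation} and \ref{approximable}.

Now suppose that $G\le H=\coprod_{x\in X}H_x$,
where each $H_x$ is torsion-free or of order $p$.
Let $Y$ be the standard space of $H$
and let $f\colon S\to Y$ be as in Remark \ref{fixed point map}.
The $H$-stabilizer of $f(s)$ contains $s$,
so it is equal to $\langle s\rangle$.
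Choose an open $V\normal H$ with $V\cap D=1$.
The set $Y_V=\{y\in Y\mid\Stab_H(y)\le V\}$ is open and $H$-invariant,
and
$$
\mu\colon Y_V\to V\backslash H,\qquad(x,H_xh)\mapsto Vh,
$$
is well defined, continuous, and equivariant.
The set $W=\Omega\cap V$ is a $D$-invariant clopen neighborhood of $*$,
and $f(W\cap S)\subseteq Y_V$.
Define a map $S\to(V\backslash H)\sqcup\{\infty\}$
to be $\mu\circ f$ on $W\cap S$ and $\infty$ elsewhere.
It is continuous and $D$-equivariant.
By Lemma \ref{extension} it extends to $*$, and $D$ fixes its value at $*$.
This value lies in $V\backslash H$, because $W$ is a neighborhood of $*$.
But $D$ acts freely on $V\backslash H$, a contradiction.

(ii)
For a pro-$\C$ group $G$, let $\G_p(G)$ be the family
of its subgroups of order at most $p$.
It is continuous, being indexed by the closed set $\{g\mid g^p=1\}$
through $g\mapsto\langle g\rangle$.

Put $G_0=1$ and $G_{n+1}=G_n^\sharp$,
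and let $G=\varprojlim G_n$
with respect to the retractions $G_{n+1}\to G_n$.
The inclusions $G_n\le G_{n+1}$ identify the $G_n$
with an increasing sequence of retracts of $G$, with dense union.
So $G$ has weight $\aleph_1$ and is generated by elements of order $p$.

We claim that $(G_n,\G_p(G_n))$ is approximable for every $n$.
This is trivial for $n=0$.
Given a homomorphism $\varphi$ from $G_{n+1}$ to a finite group,
take $\theta$ and $\iota$ from Lemma \ref{approximation},
and put $Q'=\langle c_1\rangle\amalg\dots\amalg\langle c_m\rangle$.
By induction, take $\theta_0\colon G_n\to Q$ and $\iota_0\colon Q\to G_n$
for $\varphi|_{G_n}$.
Then $Q\amalg Q'$, with the maps
$(\theta_0\amalg\mathrm{id})\circ\theta$ and
$\iota\circ(\iota_0\amalg\mathrm{id})$,
has the required properties.
This proves the claim.
Every homomorphism from $G$ to a finite group
factors through the retraction onto some $G_n$,
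so $(G,\G_p(G))$ is approximable too.
By Lemma \ref{approximable}, $G$ is $\C$-projective relative to $\G_p(G)$.

Finally, let $G$ be a subgroup of a free product with standard space $Y$.
By Remark \ref{fixed point map}, applied to $G_{n+1}=G_n^\sharp$,
the set of points of $Y$ fixed by $G_n$ is nonempty.
These sets are closed and decrease with $n$,
so they have a common point.
That point is fixed by $G$.
Thus $G$ lies in a conjugate of one factor.
\end{proof}

\begin{rem}
The family $\G_p(G)$ of part (ii) is otherwise well behaved.
Its members intersect trivially in pairs.
It is indexed injectively and equivariantly by a profinite $G$-space,
namely the quotient of $\{g\mid g^p=1\}$
by the action of $(\Z/p\Z)^\times$ through powers.
This indexing does not give (a),
because the point that indexes the trivial subgroup is fixed by all of $G$.
By Theorem \ref{characterization}, no other $G$-space gives (a) either.
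\end{rem}

\end{document}
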